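\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,hyperref}

\title{Uncomputability of the Norm Limit of Matrices with Fermionic Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_N^{(k)}$ be $N\times N$ matrices whose entries are normalized generators of a CAR algebra. Shlyakhtenko showed that they do not converge strongly to their free probability limit, and left open what the limiting operator space and $C^*$-algebra are. We show that neither can be computed. There is $\delta>0$ such that no algorithm approximates, within a factor $1+\delta$, the limiting norms of linear combinations with matrix coefficients. For polynomials no approximation factor is achievable, even for a fixed number of matrices. We also show that a single matrix $Q_N$ produces two unitaries that converge strongly to the generators of the \emph{full} $C^*$-algebra of the free group.
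\end{abstract}

\section{Introduction.}

We study operator norms, for large $N$, of expressions in the matrices $Q_N^{(k)}=A_N^{(k)}+iB_N^{(k)}$, $1\le k\le M$, which are Ginibre matrices with anticommuting variables in place of Gaussian entries (definitions are in \S\ref{sec:setup}). Voiculescu \cite{Voi} proved that the $A_N^{(k)},B_N^{(k)}$ converge in distribution to a free semicircular family. Pisier asked whether their norms converge to the free limit too, as they do for GUE matrices \cite{HT}. Shlyakhtenko \cite{Sh} showed that they do not, using twelve self-adjoint matrices, and that they do if the entries obey the $q$-commutation relations with $|q|<1$ instead.

This leaves the problem of finding the limit. Fix a free ultrafilter $\cU$, and let $W_M$ and $\mathcal A_M$ be the operator space and the unital $C^*$-algebra that the matrices generate in the ultraproduct along $\cU$. Both are listed as unknown in \cite[Table 1]{Sh}. For a semicircular family the operator space structure is given by an explicit variational formula of Lehner \cite{Leh}, and one might hope for a fermionic version of it.

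Our main result is that there is no such formula, even an approximate one. We find a constant $\delta>0$ and an algorithm that turns every Turing machine into a linear combination $T_N$ of the $A_N^{(k)},B_N^{(k)}$, with rational matrix coefficients independent of $N$, such that
\[
\liminf_{N\to\infty}\|T_N\|\ge 1+\delta\ \text{ if the machine halts},\qquad
\sup_N\|T_N\|\le 1\ \text{ if it does not}
\]
(Theorem~\ref{thm:linear}). Here the number of matrices depends on the machine. For polynomials it need not: for one fixed $M$, the norm of $\mathcal A_M$ cannot be approximated within any factor (Theorem~\ref{thm:poly}).

The failure of strong convergence is in fact extreme for $M=1$. Two explicit unitary functions of $Q_N^{(1)}$ converge strongly to the universal pair of unitaries (Theorem~\ref{thm:full}). So $\mathcal A_1$ contains $C^*(\mathbb F_2)$ and is not exact. Table~\ref{tbl} collects these statements, none of which depends on $\cU$.

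\begin{table}[h]
\begin{center}
\begin{tabular}{lll}
Limit object & Number of matrices & Result\\
\toprule
$C^*$-algebra $\mathcal A_M$ & every $M\ge1$ & contains $C^*(\mathbb F_2)$\\
$C^*$-algebra $\mathcal A_M$ & one fixed large $M$ & uncomputable within any factor\\
Operator space $W_M$ & $M$ part of the input & uncomputable within $1+\delta$\\
\bottomrule
\end{tabular}
\caption{The norm limit of $(A_N^{(k)},B_N^{(k)}:1\le k\le M)$.}\label{tbl}
\end{center}
\end{table}

Two features of fermionic matrices drive the proofs. A state of the fermions can store an arbitrary scalar matrix in $Q^*Q$, and a matrix $Q$ whose modes are all occupied computes traces, through $g\mapsto Q^*gQ$. A norm is a supremum over states, so it maximizes a trace over scalar matrices. Such maxima are uncomputable by the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. The work lies in showing that \emph{no} state does better than a scalar matrix, with errors uniform in $N$.

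We use $\mathrm{MIP}^*=\mathrm{RE}$ and its refinements \cite{Dong,CM,NZ} as black boxes. Its consequence for traces of matrices was drawn by Goldbring and Hart \cite{GH}. Computability of $C^*$-norms was studied by Fritz, Netzer and Thom \cite{FNT}, and Goldbring and Sinclair \cite{GS} showed that the standard presentation of $C^*(\mathbb F_n\times\mathbb F_n)$ is not computable. The symbols of \S\ref{sec:symbols} are the coherent state upper symbols of Berezin, Lieb and Simon (see \cite{Sim}). The Casimir operator they are applied to is the one behind the spectral computation in \cite{Sh}; its semiclassical limit in distribution is studied in \cite{Bia,CNS}.

\subsection{AI use}
The results and the text of this paper were produced by an AI model, starting from \cite{Sh}. The proofs have not been formalized.

\subsection{Setup and Notation}\label{sec:setup}

A rectangular matrix $c=[c_{ap}]$ of operators is a \emph{CAR matrix} if
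\[
c_{ap}c_{bq}+c_{bq}c_{ap}=0,\qquad c_{ap}c_{bq}^*+c_{bq}^*c_{ap}=\delta_{ab}\delta_{pq}.
\]
We call its entries \emph{modes}. Submatrices and adjoints of CAR matrices are CAR matrices, and so are their products with scalar unitary matrices. A vector is \emph{filled} for $c$ if every $c_{ap}^*$ annihilates it.

Let $\sqrt N\,C_N^{(1)},\dots,\sqrt N\,C_N^{(M)}$ be the $N\times N$ blocks of an $N\times MN$ CAR matrix, acting on its Fock space. Then
\[
Q_N^{(k)}=2C_N^{(k)}=A_N^{(k)}+iB_N^{(k)}
\]
are the matrices of \cite[\S3.1]{Sh}, with $A_N^{(k)},B_N^{(k)}$ self-adjoint. We often drop $N$ and relabel the index $k$. Even elements in disjoint sets of modes commute, and we regard them as acting on different tensor factors. For any matrix $0\le X\le1$ indexed by modes $c_i$, there is a \emph{quasi-free} state with $\omega(c_i^*c_j)=X_{ij}$ and $\omega(c_ic_j)=0$, whose higher moments are given by Wick's formula \cite{BR}.

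We write $\tau$ for the normalized trace on $M_N$, and also for the partial trace $\tau\otimes\id$. For $x\in M_N$ put $\|x\|_2=\tau(x^*x)^{1/2}$. A \emph{pencil} $T$ is a formal linear combination of the $A^{(k)},B^{(k)}$, or equivalently of the $C^{(k)},C^{(k)*}$, whose coefficients are rectangular scalar matrices. It has no constant term. Its value in size $N$ is $T_N$, and the numbers $\|T\|_\cU=\lim_\cU\|T_N\|$ are the operator space structure of $W_M$. \emph{Rational} means with entries in $\mathbb Q[i]$.

\section{Scalar symbols for fermionic matrices.}\label{sec:symbols}

In this section we write functions of $c^*c$ as averages of scalar matrices. This is the source of all our upper bounds.

\subsection{The $\mathfrak{gl}_n$ action and the map $\Phi$}

Let $c$ be an $m\times n$ CAR matrix. The formula $\pi(e_{pq})=\sum_a c_{ap}c_{aq}^*$ defines a representation of $\mathfrak{gl}_n$. It integrates to a unitary representation of $U(n)$ by even elements. The operator
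\[
J=m-c^*c=\sum_{p,q}e_{pq}\otimes\pi(e_{qp})
\]
commutes with $u\otimes\pi(u)$ for all $u\in U(n)$. The highest weights of $\pi$ are the integer sequences $m\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. (Each occurs: apply the $c_{ap}$ with $a\le\lambda_p$ to a filled vector.)

Let $d_\lambda$ be the dimension of the irreducible representation of highest weight $\lambda$, and let $P_\lambda$ project onto the highest weight vectors of weight $\lambda$. For a continuous function $F(\lambda,u)$ put
\[
\Phi(F)=\sum_\lambda d_\lambda\int_{U(n)}F(\lambda,u)\,\pi(u)P_\lambda\pi(u)^*\,du .
\]
By Schur's lemma $\Phi(1)=1$, so $\Phi$ is unital and completely positive. Its values are even. We apply it entrywise to matrix-valued functions, also when their entries involve other modes. For matrix-valued $G$ we call $G$ a \emph{symbol} of $\Phi(G)$. Note that $\tau(\Phi(G))=\Phi(\tau(G))$. The maps $\Phi$ of several CAR matrices in disjoint modes combine into their tensor product, and symbols in disjoint modes multiply.

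For $g=(g^\lambda)$ with $g^\lambda\in\mathbb C^n$, write $[g]$ for the function $u\diag(g^\lambda)u^*$. Let $L$ act on $g^\lambda$ by the triangular matrix
\[
(Lg)_l=(\lambda_l-l+1)g_l+\sum_{i>l}g_i ,
\]
whose diagonal entries are distinct. Let $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{lem:symbol}
For every function $f$ on $\mathbb R$ we have $f(J)=\Phi([f(L)\mathbf 1])$. In particular,
\begin{equation}\label{eq:symbol}
J=\Phi\bigl([(\lambda_l+n+1-2l)_l]\bigr),\qquad\text{and}\qquad \|c\|^2\le m+n-1 .
\end{equation}
\end{lemma}

\begin{proof}
By interpolation we may assume that $f$ is a polynomial, so it is enough to prove $J\Phi([g])=\Phi([Lg])$. Let $\mathsf A$ be the average of conjugation by $u\otimes\pi(u)$, and identify $g^\lambda$ with a diagonal matrix. Then $\Phi([g])=\sum_\lambda d_\lambda\mathsf A(g^\lambda\otimes P_\lambda)$, and $J$ can be moved inside $\mathsf A$. For $q<p$ we have $\pi(e_{qp})P_\lambda=0$, and for $q>p$ we have $P_\lambda\pi(e_{qp})=0$. Therefore
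\[
J(g\otimes P_\lambda)=\diag(\lambda)g\otimes P_\lambda+\sum_{q>p}g_q\,e_{pq}\otimes[\pi(e_{qp}),P_\lambda].
\]
The map $\mathsf A$ annihilates commutators with $e_{qp}\otimes1+1\otimes\pi(e_{qp})$. So under $\mathsf A$ the last sum may be replaced by $\sum_{q>p}g_q(e_{pp}-e_{qq})\otimes P_\lambda$. This gives $Lg$. Finally $(L\mathbf 1)_l=\lambda_l+n+1-2l$ lies in $[1-n,\,m+n-1]$, which gives \eqref{eq:symbol}.
\end{proof}

In particular $\|C_N^{(k)}\|^2\le2$ for all $N$.

\subsection{Computing traces with a CAR matrix}

\begin{lemma}\label{lem:probe}
Let $c$ be an $m\times n$ CAR matrix.
\begin{itemize}
\item[(i)] If $g\in M_m$ is a positive scalar matrix, then $c^*gc\le\Tr g+n\|g\|$.
\item[(ii)] If the entries of the $m\times m$ matrix $g$ are even elements in other modes, and $\psi$ is filled for $c$, then $c^*gc\,\psi=(\Tr g)\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g$ is a projection of rank $s$, then in a suitable basis $gc$ is an $s\times n$ CAR matrix, so $c^*gc\le s+n$ by \eqref{eq:symbol}. In general write $g=\int_0^{\|g\|}1_{(t,\infty)}(g)\,dt$. This proves (i). For (ii), the $(p,q)$ entry of $c^*gc$ is $\delta_{pq}\Tr g-\sum_{a,b}g_{ab}c_{bq}c_{ap}^*$.
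\end{proof}

\section{Two matrices generate the full free group algebra.}

Here $M=1$ and $C=C_N^{(1)}=N^{-1/2}[c_{ap}]$.

\subsection{A state with a polarized corner}

Fix $n$ and two matrices $0\le x,y\le1$ in $M_n$. Let $\mathcal K=\bigoplus_{j\in\mathbb Z}\mathbb C^n$, and write $\zeta_j$ for the vector $\zeta\in\mathbb C^n$ placed in the $j$-th summand. Define $S$ on $\mathcal K$ by
\begin{align*}
S\zeta_0&=(x^{1/2}\zeta)_1, & S\zeta_j&=\zeta_{j+1}\quad(j\ge1),\\
S\zeta_{-1}&=(y^{1/2}\zeta)_0+\zeta_{-2}, & S\zeta_{-j}&=\zeta_{-j-1}\quad(j\ge2).
\end{align*}
Let $E$ be the projection onto the summand $j=0$.

\begin{lemma}\label{lem:corner}
For every $*$-polynomial $P$ with matrix coefficients,
\[
\liminf_{N\to\infty}\|P(C)\|\ge\|EP(S)E\|.
\]
\end{lemma}

\begin{proof}
Call an index \emph{small} if it is at most $n$, and \emph{large} otherwise. Let $\omega$ be the quasi-free state with
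\begin{align*}
\omega(c_{ap}^*c_{ap'})&=x_{pp'}&&(a\text{ large},\ p,p'\text{ small}),\\
\omega(c_{ap}c_{a'p}^*)&=y_{aa'}&&(a,a'\text{ small},\ p\text{ large}),
\end{align*}
with all other modes filled and no other correlations. It is enough to show, for each word $w$, that the small corner of $(\id\otimes\omega)(w(C))$ converges to $Ew(S)E$.

Both vanish for words of odd length. Let $w$ have length $2k$, and expand an entry of the corner as a sum over indices $i_0,\dots,i_{2k}$ and Wick pairings. A pair $s<t$ contributes only if it joins a $C$ to a $C^*$ and $i_{s-1}\sim i_t$, $i_s\sim i_{t-1}$, where $\sim$ means ``equal, or both small''. After identifying the positions $0$ and $2k$, these relations divide the positions into at most $k+1$ classes, with equality exactly for noncrossing pairings. The class of $0$ carries small indices, and the normalizing factor is $N^{-k}$. So only noncrossing pairings in which the other $k$ classes carry large indices survive in the limit.

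In such a pairing an outermost pair $(C^*,C)$ has weight $x$, and an outermost pair $(C,C^*)$ has weight $y$. A nested pair has weight $1$ if it is $(C^*,C)$, and $0$ if it is $(C,C^*)$. Expanding $Ew(S)E$ over walks on $\mathbb Z$ from $0$ to $0$ gives the same sum.
\end{proof}

\subsection{The unitaries $U_N$ and $V_N$}

Put
\[
a_N=1-C^*C,\qquad b_N=a_NCC^*a_N,\qquad U_N=e^{4\pi ia_N},\qquad V_N=e^{8\pi ib_N}.
\]

\begin{theorem}\label{thm:full}
For every $f\in M_d\otimes\mathbb C[\mathbb F_2]$,
\[
\lim_{N\to\infty}\|f(U_N,V_N)\|=\|f\|_{M_d\otimes C^*(\mathbb F_2)} .
\]
Hence for every $M\ge1$ the algebra $\mathcal A_M$ contains the full group algebra $C^*(\mathbb F_2)$ and is not exact. In particular, strong convergence to a semicircular family fails for the pair $(A_N^{(1)},B_N^{(1)})$.
\end{theorem}

\begin{proof}
The upper bound holds for any two unitaries. For the lower bound, let $u,v\in M_n$ be unitaries. Choose $\frac12\le a_0\le1$ and $0\le b_0\le\frac14$ with $u=e^{4\pi ia_0}$ and $v=e^{8\pi ib_0}$. Then $x=1-a_0$ and $y=a_0^{-1}b_0a_0^{-1}$ lie between $0$ and $1$. For the corresponding $S$,
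\[
S^*S\zeta_0=(x\zeta)_0,\qquad SS^*\zeta_0=(y\zeta)_0+(y^{1/2}\zeta)_{-2},\qquad S^*S\zeta_{-2}=\zeta_{-2}.
\]
So the range of $E$ is invariant under $a=1-S^*S$ and $b=aSS^*a$, which act on it by $a_0$ and $b_0$. Approximate the exponentials by polynomials, using $\|C\|^2\le2$. Lemma~\ref{lem:corner} then gives $\liminf\|f(U_N,V_N)\|\ge\|f(u,v)\|$. The supremum over $n,u,v$ is the full norm, because $C^*(\mathbb F_2)$ is residually finite dimensional \cite{Choi}.

Finally, $C^*(\mathbb F_2)$ is not exact \cite{Was}, whereas semicircular families generate subalgebras of the nuclear Cuntz--Toeplitz algebras.
\end{proof}

\section{Uncomputability of the operator space structure}

\subsection{Nonlocal games}

A \emph{game} consists of a finite set of questions, a rational probability distribution on pairs $(v,w)$ of questions, a finite set of answers, and a predicate $V_{vw}(a,b)\in\{0,1\}$. A \emph{strategy} in $M_N$ assigns to each question $v$ projections $p^v_a\in M_N$ with $\sum_ap_a^v=1$. Its value is
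\[
\val(p)=\E_{v,w}\sum_{a,b}V_{vw}(a,b)\,\tau(p^v_ap^w_b).
\]
This is the winning probability of two players who share a maximally entangled state. We need the two following forms of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. Part (a) is from \cite{Dong}; see \cite{CM} for a formulation in terms of traces. Part (b) is from \cite{NZ}.

\begin{theorem}[\cite{JNVWY,Dong,CM,NZ}]\label{thm:mip}
There are constants $k,q_0\in\mathbb N$ and $\gamma_0>0$, and two algorithms, each assigning a game to every Turing machine, with the following properties. If the machine halts, the supremum of the values of strategies is $1$. If it does not, every strategy has value at most $1-\gamma_0$. Moreover:
\begin{itemize}
\item[(a)] The games of the first algorithm have $k$ answers.
\item[(b)] In the games of the second algorithm, $v$ and $w$ are independent and uniform on two disjoint sets of $q_0$ questions. The bound $1-\gamma_0$ holds for all entangled strategies, and so for all positive matrices $p^v_a$ with $\sum_ap^v_a\le1$.
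\end{itemize}
\end{theorem}

\subsection{Convex quadratic programs}

For a block matrix $x=[x_{\alpha\beta}]$ with $n\times n$ blocks and a real symmetric $b\in M_n$, write $x[b]=\sum b_{\alpha\beta}x_{\alpha\beta}$. If $x\ge0$ and $b\ge0$, then $0\le x[b]\le\|x\|\Tr b$. A \emph{$K$-program} of size $n$, where $K\ge1$, is a functional on $M_n(M_N)$ of the form
\[
\cE(x)=\sum_{j\ge1} w_j\,\tau(x[b_j]^2)+\tau(x[\mu]).
\]
Here $(w_j)$ is a rational probability vector, each $b_j$ has the form $e_{\alpha\alpha}+e_{\beta\beta}$, and $\mu$ is rational, real and symmetric, with
\[
-K\bar b\le\mu\le K\bar b,\qquad \bar b=\sum_jw_jb_j .
\]
Put $\cE_N=\max\{\cE(x):x\in M_n(M_N),\ 0\le x\le1\}$.

These are the functionals that we shall realize by pencils. Their quadratic part has nonnegative coefficients, so it cannot directly penalize a product of two projections. We get around this by encoding a projection $p$ together with $1-p$. Let
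\[
\hat p=\frac15\begin{bmatrix}1+3p&2\\2&1+3(1-p)\end{bmatrix},
\]
which is again a projection. For $x=\begin{bmatrix}x^+&g\\g^*&x^-\end{bmatrix}$ with $0\le x\le1$, define
\[
D(x)=\tau\bigl(x^+-(x^+)^2\bigr)+\tau\bigl(x^--(x^-)^2\bigr)-\tfrac45\tau(g+g^*)+\tfrac8{25}.
\]
Part (ii) of the next lemma is standard; compare \cite{KPS}.

\begin{lemma}\label{lem:round}
\begin{itemize}
\item[(i)] We have $D(x)\ge0$ and $D(\hat p)=0$. For each $x$ there is a projection $p$ such that every entry of $x-\hat p$ has $2$-norm at most $20\sqrt{D(x)}$.
\item[(ii)] Let $p_1,\dots,p_k\in M_N$ be projections and $\eps=\|1-\sum p_a\|_2$. There are projections $p'_a$ with sum $1$ and $\|p_a-p_a'\|_2\le3k^3\sqrt\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $y=x-x^2\ge0$ we have $D(x)=\tau(y_{11}+y_{22})+2\|g-\frac25\|_2^2$. This gives the first two claims. Let $\eps=\sqrt{D(x)}$. Since $y^2\le y$, the entries of $y$ have $2$-norm at most $\eps$, and so does $g-\frac25$. From $y_{11}=x^+-(x^+)^2-gg^*$ we get $\|(x^+-\frac15)(x^+-\frac45)\|_2\le3\eps$. So $p=1_{[1/2,1]}(x^+)$ satisfies $\|x^+-\frac15(1+3p)\|_2\le10\eps$. From $y_{12}=g-x^+g-gx^-$ we get $\|1-x^+-x^-\|_2\le10\eps$.

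(ii) With $\Sigma=\sum p_a$ we have $\sum_{a\ne b}\|p_ap_b\|_2^2=\tau(\Sigma(\Sigma-1))\le k\eps$. So $h=\sum_bb\,p_b$ satisfies $\|(h-a)p_a\|_2\le k^2\sqrt\eps$. Round the eigenvalues of $h$ to the nearest element of $\{1,\dots,k\}$, and let $p_a'$ be the resulting spectral projections. Then $\|(1-p_a')p_a\|_2\le2k^2\sqrt\eps$. Now use $\eps\le k$ and
\[
p_a'-p_a=p_a'(1-\Sigma)+\sum_{b\ne a}p_a'p_b-(1-p_a')p_a.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:hard}
There are constants $K\ge1$ and $\gamma>0$, and an algorithm assigning to every Turing machine a $K$-program $\cE$ and a rational number $|\theta|\le K$, such that $\liminf_N\cE_N\ge\theta$ if the machine halts, and $\sup_N\cE_N\le\theta-\gamma$ if it does not.
\end{proposition}

\begin{proof}
Take the game of Theorem~\ref{thm:mip}(a). Let $\sigma$ be the average of the two marginals of its distribution, and write $\E_v$ for expectation under $\sigma$. All constants below depend only on $k$ and $\gamma_0$.

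For arbitrary projections $p^v_a$ put $\eps_v=\|1-\sum_ap^v_a\|_2$ and
\[
F_1(p)=\val(p)-\Lambda_1\E_v\,\eps_v^2 .
\]
By Lemma~\ref{lem:round}(ii), $\val(p)$ is within $6k^5\E_v\sqrt{\eps_v}$ of the value of a strategy. Choose $\Lambda_1$ so that $6k^5\sqrt\eps\le\gamma_0/4+\Lambda_1\eps^2$ for all $\eps\ge0$. Then $F_1\le1-3\gamma_0/4$ in the non-halting case.

The function $F_1$ is a linear combination of $1$ and of terms $\tau(p)$ and $\tau(pp')$. Call $p^v_a$ and $1-p^v_a$ \emph{literals}. The identities
\[
-\tau(pp')=\tau(p(1-p'))-\tau(p),\qquad 2\tau(ll')=\tau((l+l')^2)-\tau(l)-\tau(l')
\]
rewrite $F_1$ as an affine function plus a nonnegative combination of terms $\tau((l+l')^2)$, with $l,l'$ literals.

Now let $x$ be a block matrix indexed by the triples $(v,a,\pm)$, and let $x_{va}$ be its $2\times2$ diagonal blocks. Substitute $(5x^+_{va}-1)/3$ for $p^v_a$ and $(5x^-_{va}-1)/3$ for $1-p^v_a$. This gives a functional $F_2(x)$, equal to $F_1(p)$ when $x_{va}=\hat p^v_a$ for all $v,a$. The terms involving a question $v$ have total weight $O(\sigma(v))$. So, for $0\le x\le1$, Lemma~\ref{lem:round}(i) provides projections with
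\[
F_2(x)\le F_1(p)+\Lambda\,\E_v\sum_a\sqrt{D(x_{va})}
\]
for a constant $\Lambda$. Choose $\Lambda_2\ge1$ with $\Lambda\sqrt t\le\gamma_0/(4k)+\Lambda_2t$ for $t\ge0$, and put
\[
F(x)=F_2(x)-\Lambda_2\,\E_v\sum_aD(x_{va}).
\]
In the non-halting case $F\le1-\gamma_0/2$. For a strategy $p$ we have $F(\bigoplus\hat p^v_a)=\val(p)$. Direct sums of copies of a strategy, padded arbitrarily, give strategies of nearly the same value in all large dimensions. So $\liminf_N\max F\ge1$ in the halting case.

The quadratic part of $F$ is a nonnegative combination of terms $\tau(x[b_j]^2)$. Its total weight $w$ lies between two positive constants. Thus $F=\mathrm{const}+w\cE$, where $\cE$ has the required form. The terms of $-D$ make the $(v,a,\pm)$ entries of the diagonal matrix $\bar b$ at least a constant times $\sigma(v)$. The matrix $\mu$ is block diagonal, and its $(v,a)$ block has norm $O(\sigma(v))$. So $\cE$ is a $K$-program for a constant $K$. Take $\theta=(1-\mathrm{const})/w$.
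\end{proof}

\subsection{The pencil $T$}

Let $\cE$ be a $K$-program of size $n$, let $0<\eps\le1/(8K)$, and let $r\ge n\eps^{-4}$ be an integer. We use $(n+1)r$ of our matrices, labelled $C_{\alpha,s}$ with $0\le\alpha\le n$ and $1\le s\le r$. For $1\le\alpha,\beta\le n$ put
\[
\Gamma_{\alpha\beta}=\frac1r\sum_sC_{\alpha,s}^*C_{\beta,s},\qquad
\Gamma^\circ_{\alpha\beta}=\frac1r\sum_sC_{\alpha,s}C_{\beta,s}^*,\qquad
\Theta(g)=\frac1r\sum_sC_{0,s}^*\,g\,C_{0,s}.
\]
The anticommutation relations give the operator identity
\begin{equation}\label{eq:balance}
\tau(\Gamma[b])+\tau(\Gamma^\circ[b])=\Tr b .
\end{equation}
Each of $\Gamma,\Gamma^\circ$ is $c^*c/(rN)$ for an $rN\times nN$ CAR matrix $c$. By \eqref{eq:symbol} each has a symbol with spectrum in $[-n/r,1+n/r]$. Truncating the symbols to $[0,1]$, we obtain
\begin{equation}\label{eq:classical}
\|\Gamma-\Phi(x)\|\le n/r,\qquad\|\Gamma^\circ-\Phi^\circ(x^\circ)\|\le n/r,\qquad 0\le x,x^\circ\le1 .
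\end{equation}
Lemma~\ref{lem:probe}(i) gives $\Theta(g)\le\tau(g)+\|g\|/r$ for positive scalar $g$. The values of $\Phi$ commute with the modes in $\Theta$. So for any symbol $G\ge0$,
\begin{equation}\label{eq:extract}
\Theta(\Phi(G))=\Phi(\Theta(G))\le\Phi(\tau(G))+\|G\|/r ,
\end{equation}
and likewise for $\Phi^\circ$.

Let $\nu=\bar b-\eps\mu$, so that $0\le\nu\le2\bar b$. Define
\[
y_j=\eps\,\Gamma[b_j]\ \ (j\ge1),\qquad y_0=\eps^2\,\Gamma^\circ[\nu],\qquad w_0=\eps^{-1}.
\]
Since $\|\Gamma\|,\|\Gamma^\circ\|\le2$, all $y_j$ lie between $0$ and $\frac12$. For $z\ge1$ let
\[
G_z=\sum_{j\ge0}w_j(z-y_j)^{-1},\qquad \kappa=1+\eps^{-1}+\eps\Tr\nu .
\]

\begin{proposition}\label{prop:limit}
For every $N$ we have $\|\Theta(G_1)\|=\kappa+\eps^2\cE_N+O(\eps^3)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Expanding the resolvents gives $\|G_1-G\|=O(\eps^3)$, where
\[
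G=1+\eps^{-1}+\eps\bigl(\Gamma[\bar b]+\Gamma^\circ[\nu]\bigr)+\eps^2\sum_{j\ge1}w_j\Gamma[b_j]^2 .
\]
The map $\Theta$ is positive and has norm at most $2$, so we may work with $G$. By \eqref{eq:balance},
\begin{equation}\label{eq:cancel}
\tau\bigl(\Gamma[\bar b]+\Gamma^\circ[\nu]\bigr)=\Tr\nu+\eps\,\tau(\Gamma[\mu]).
\end{equation}

For the upper bound, \eqref{eq:classical}, \eqref{eq:extract} and the Kadison--Schwarz inequality $\Phi(g)^2\le\Phi(g^2)$ give the operator inequalities
\begin{align*}
\Theta(\Gamma[\bar b]+\Gamma^\circ[\nu])&\le\tau(\Gamma[\bar b]+\Gamma^\circ[\nu])+O(n/r),\\
\Theta(\Gamma[b_j]^2)&\le\Phi\bigl(\tau(x[b_j]^2)\bigr)+O(n/r).
\end{align*}
Also $\Theta(1)\le1+1/r$, and $\eps\tau(\Gamma[\mu])=\eps\Phi(\tau(x[\mu]))+O(n/r)$. With \eqref{eq:cancel},
\[
\Theta(G)\le\kappa+\eps^2\Phi(\cE(x))+O\bigl(n/(r\eps)\bigr)\le\kappa+\eps^2\cE_N+O(\eps^3).
\]

For the lower bound, let $0\le x\le1$ now be a maximizer of $\cE$ in $M_n(M_N)$. Write $\Gamma=c^*c/(rN)$. Let $\omega$ be the quasi-free state with $\omega(c_{ap}^*c_{a'q})=\delta_{aa'}x_{pq}$ in which the modes of $\Theta$ are filled. Then $(\id\otimes\omega)(\Gamma)=x$, and so $(\id\otimes\omega)(\Gamma[b_j]^2)\ge x[b_j]^2$. By Lemma~\ref{lem:probe}(ii) and \eqref{eq:cancel},
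\[
\|\Theta(G)\|\ge(\tau\otimes\omega)(\Theta(G))=(\tau\otimes\omega)(G)\ge\kappa+\eps^2\cE(x).\qedhere
\]
\end{proof}

We now turn $\Theta(G_z)$ into a Schur complement. Each $y_j$ equals $Y_j^*Y_j$ for a column pencil $Y_j$. Indeed, for $j\ge1$ take as entries $\sqrt{\eps/r}\sum_\alpha\xi_\alpha C_{\alpha,s}$, where $\xi$ runs over the columns of $b_j^{1/2}$ and $s\le r$. For $j=0$ take $\eps r^{-1/2}\sum_\alpha\xi_\alpha C_{\alpha,s}^*$, with $\xi$ a column of $\nu^{1/2}$. Let $Y=\bigoplus_{j\ge0}\bigoplus_{s\le r}Y_j$, and let $X$ be the column with entries $\sqrt{w_j/r}\,C_{0,s}$. For $t>0$ define the pencil
\[
T=\begin{bmatrix}tX^*\\Y\end{bmatrix}.
\]
Then $T_N^*T_N=t^2XX^*+Y^*Y$ and $X^*(z-Y^*Y)^{-1}X=\Theta(G_z)$. Hence, for $z\ge1$,
\begin{equation}\label{eq:schur}
\|T_N\|^2\le z\iff t^2\|\Theta(G_z)\|\le1 .
\end{equation}

\begin{theorem}\label{thm:linear}
There are $\delta>0$ and an algorithm assigning to every Turing machine a rational pencil $T$ such that
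\begin{itemize}
\item[(i)] if the machine halts, then $\liminf_N\|T_N\|\ge1+\delta$;
\item[(ii)] if it does not, then $\|T_N\|\le1$ for every $N$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\cE$ and $\theta$ from Proposition~\ref{prop:hard}. Fix a rational $\eps$, independent of the machine, so small that the error in Proposition~\ref{prop:limit} is at most $\eps^2\gamma/4$. Put $t^{-2}=\kappa+\eps^2(\theta-\gamma/2)$. For small $\eps$ this lies in $[1,3/\eps]$.

If the machine does not halt, then $t^2\|\Theta(G_1)\|\le1$, and \eqref{eq:schur} gives $\|T_N\|\le1$. If it halts, then $\liminf_Nt^2\|\Theta(G_1)\|\ge1+\eta$ with $\eta=\eps^3\gamma/12$. Since $y_j\le\frac12$, we have $G_z\ge G_1/(2z-1)$. So \eqref{eq:schur} gives $\liminf_N\|T_N\|^2\ge1+\eta/2$.

The coefficients of $T$ are computable real numbers, and $\|C_N^{(k)}\|^2\le2$. We may therefore replace them by rational approximations and rescale, at the cost of a constant factor in the gap.
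\end{proof}

\begin{corollary}\label{cor:noformula}
Let $\|\cdot\|'$ be any norm on pencils such that the rational pairs $(T,s)$ with $\|T\|'<s$ form a recursively enumerable set. Then the inequalities
\[
\|T\|_\cU\le\|T\|'\le(1+\delta/2)\|T\|_\cU
\]
cannot hold for all pencils $T$.
\end{corollary}

\begin{proof}
Otherwise a machine would run forever exactly when its pencil satisfies $\|T\|'<1+\delta$, and the non-halting machines could be enumerated.
\end{proof}

This applies to every computable norm. It also applies to the norm of a universal $C^*$-algebra given by an enumerable list of polynomial relations and bounds on the generators, since sums of squares enumerate the upper bounds for such a norm (see \cite{FNT}).

\section{Uncomputability for a fixed number of matrices.}

In the previous section the number of matrices grew for two reasons: we needed one variable for each question and answer, and we needed $r$ large to compute traces. For polynomials both can be avoided. We shall store all answers to a question in the spectrum of one operator, and replace large $r$ by a projection of small trace.

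We use Theorem~\ref{thm:mip}(b). Fix $r\in\mathbb N$, $0<\eta\le\frac14$ and a rational $\gamma_1>0$ with
\begin{equation}\label{eq:constants}
\frac{e^{8/r}}{1-\eta}\Bigl(1-\frac{\gamma_0^2}{16}\Bigr)\le1-4\gamma_1 .
\end{equation}
Let $M=2q_0r+2$. We label the matrices $C'$, $C''$ and $C_{v,s}$, where $v$ is one of the $2q_0$ questions and $1\le s\le r$. Put
\[
H_v=1-\frac1r\sum_sC_{v,s}^*C_{v,s},\qquad \rho_v=\tau(H_v).
\]
Thus $H_v=J/(rN)$ for an $rN\times N$ CAR matrix. The operator $\rho_v$ is the proportion of empty modes in that matrix, and on the isotypic component of $\lambda$ it equals $\rho(\lambda)=\sum_l\lambda_l/(rN^2)$. It commutes with all the $H_w$ and with $C',C''$. A \emph{sector} is a joint eigenspace of the $\rho_v$.

\subsection{Symbols of functions of $H_v$}

Put $\alpha_l=(\lambda_l-l+1)/(rN)$. Since $\lambda_l\ge rN\alpha_l$, at most $\rho(\lambda)N/t$ indices satisfy $\alpha_l\ge t>0$.

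\begin{lemma}\label{lem:function}
Let $f\ge0$ be supported in $[1-\eta,1]$, with $\|f^{(n)}\|_\infty\le B^{n+1}(n!)^{3/2}$ for all $n\ge0$. Then $f(H_v)=\Phi([\tilde f])$, where
\[
\tilde f_l=c_lf(\alpha_l)+\mathrm{err}_l,\qquad 1\le c_l\le e^{4/r},\qquad|\mathrm{err}_l|\le K_B\,\rho(\lambda),
\]
and $\mathrm{err}_l\neq0$ for at most $2\rho(\lambda)N$ indices. The constant $K_B$ is computable from $B$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:symbol} and the formula for a function of a triangular matrix in terms of divided differences:
\[
\tilde f_l=\sum_{n\ge0}(rN)^{-n}\sum_{l<i_1<\dots<i_n}f[\alpha_l,\alpha_{i_1},\dots,\alpha_{i_n}].
\]
The $\alpha_i$ decrease strictly. Let $m\le2\rho(\lambda)N$ be the number of them that are at least $\frac12$. If $l>m$, then $f$ vanishes at all the nodes and $\tilde f_l=0$.

Let $l\le m$. In a chain with $n=0$ or $i_1>m$, only the first node can lie in the support of $f$. These chains sum to
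\[
f(\alpha_l)\prod_{i>m}\Bigl(1+\frac1{rN(\alpha_l-\alpha_i)}\Bigr).
\]
If $f(\alpha_l)\ne0$, then $\alpha_l-\alpha_i\ge\frac14$, so the product lies in $[1,e^{4/r}]$. There are at most $mN^{n-1}/(n-1)!$ chains of length $n$ with $i_1\le m$, and each divided difference is at most $\|f^{(n)}\|_\infty/n!$. Their total contribution is at most
\[
\frac mN\sum_{n\ge1}\frac{B^{n+1}(n!)^{1/2}}{(n-1)!}.\qedhere
\]
\end{proof}

\subsection{The operator $h$}

Fix a Turing machine and its game from Theorem~\ref{thm:mip}(b). For each answer $a$ choose a point $t_a$ and a function $0\le f_a\le1$ with $f_a(t_a)=1$, the supports being disjoint and contained in $(1-\eta,1)$. We take translates and dilates of $\exp(1-(1-t^2)^{-2})$, extended by zero outside $(-1,1)$. These satisfy the derivative bounds of Lemma~\ref{lem:function} with a computable $B$. Put
\[
h=\E_{v,w}\sum_{a,b}V_{vw}(a,b)\,\operatorname{Re}\bigl(f_a(H_v)f_b(H_w)\bigr).
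\]
By Lemma~\ref{lem:function}, $h$ has a self-adjoint symbol that is bounded uniformly in $N$. In the next two lemmas, $K_1$ denotes a constant computable from the game.

\begin{lemma}\label{lem:sound}
If the machine does not halt, then $\tau(h)\le(1-4\gamma_1)\rho+K_1\rho^2$ on every sector in which all $\rho_v\le\rho$.
\end{lemma}

\begin{proof}
It suffices to bound the trace of the symbol at each point. The error terms of Lemma~\ref{lem:function} contribute at most $K_1\rho^2$. The main terms contribute at most $e^{8/r}\val(x)$, where $x^v_a=[(f_a(\alpha_l))_l]$. These are positive matrices, and $\sum_ax^v_a\le S_v$ for projections $S_v$ of trace at most $s=\rho/(1-\eta)$. By \eqref{eq:constants} it remains to show that $\val(x)\le(1-\gamma_0^2/16)s$.

We may assume $s>0$ and write $\val(x)=(1-\beta)s$. Since $\val(x)\le\E\,\tau(S_vS_w)$, we have $0\le\beta\le1$ and $\E\|S_v-S_w\|_2^2\le2\beta s$. As $v$ and $w$ are independent, one projection $S=S_{w_0}$ satisfies $\E_v\|S_v-S\|_2^2\le2\beta s$.

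On $L^2(M_N,\tau)$ consider $R_{vw}(z)=\sum_{a,b}V_{vw}(a,b)\,x^v_azx^w_b$, a positive contraction. We have $\val(x)=\E\langle S_v,R_{vw}S_v\rangle$. Theorem~\ref{thm:mip}(b), applied to the matrices $Sx^v_aS$ in $SM_NS$, gives $\E\langle S,R_{vw}S\rangle\le(1-\gamma_0)s$. The two expectations differ by at most $2\sqrt s\,\E_v\|S_v-S\|_2\le2s\sqrt{2\beta}$. Hence $\gamma_0\le\beta+2\sqrt{2\beta}\le4\sqrt\beta$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the machine halts and $0<\rho<1$, then for every $N$ there is a unit vector $\xi$, lying in a sector with all $\rho_v\le\rho$, such that
\[
\liminf_{N\to\infty}\langle\xi,\tau(h)\xi\rangle\ge(1-\gamma_1/2)\rho-K_1\rho^2 .
\]
\end{lemma}

\begin{proof}
Take a strategy in some $M_n$ of value at least $1-\gamma_1/2$. Let $m$ be the largest multiple of $n$ with $m\le\rho N$. Place $m/n$ copies of the strategy in a corner $M_m\subset M_N$, and call the resulting projections $p^v_a$.

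Fix $v$. Choose an orthonormal basis $(e_l)$ that diagonalizes $\sum_at_ap^v_a$, with eigenvalues $t_{(l)}$ in decreasing order. Let $\xi_v$ be a unit highest weight vector for this basis, of weight $\lambda_l=\lfloor rNt_{(l)}\rfloor$. Then $\rho(\lambda)\le\rho$. We have
\[
J(e_l\otimes\xi_v)=\lambda_le_l\otimes\xi_v+\sum_{p<l}e_p\otimes\pi(e_{lp})\xi_v,\qquad\|\pi(e_{lp})\xi_v\|^2=\lambda_p-\lambda_l .
\]
So in the vector $e_l\otimes\xi_v$ the operator $H_v$ has mean $\lambda_l/(rN)$ and variance at most $\rho$. The partial expectation of $f_a(H_v)$ in $\xi_v$ is a diagonal matrix, by invariance under the diagonal torus. By Taylor's formula it differs from $p^v_a$ by at most $\rho\|f_a''\|_\infty+o(1)$ in norm.

Let $\xi=\bigotimes_v\xi_v$. Since $\tau(p^v_a)\le\rho$, the expectation of $\tau(f_a(H_v)f_b(H_w))$ in $\xi$ is $\tau(p^v_ap^w_b)+O(\rho^2)+o(1)$. Sum over $a,b$ and average over $v,w$.
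\end{proof}

\subsection{Computing traces with two matrices}

Let $g$ be a self-adjoint matrix over the modes of the $C_{v,s}$ that has a self-adjoint symbol bounded by $K\ge1$. For $0<\eps\le1$ put $\beta=\eps/(10K)$ and
\[
R(g)=C'^*(g+K)C'-K-4K\beta^{-2}\,(2-C''^*C'').
\]

\begin{lemma}\label{lem:R}
\begin{itemize}
\item[(i)] If $N\ge1/\beta$, then $R(g)\le\tau(g)+\eps$.
\item[(ii)] There are unit vectors $\psi_N$ in $\mathbb C^N$ tensored with the Fock space of $C',C''$ such that $\|(R(g)-\tau(g))(\psi_N\otimes\xi)\|\to0$, uniformly in $g$ and in the unit vector $\xi$, for fixed $K$ and $\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:symbol}, the operator $2-C''^*C''$ has a symbol whose $l$-th eigenvalue is at least $2(N-l)/N$. This symbol dominates $2\beta(1-e)$, where $e$ is the projection-valued function corresponding to the last $\lceil\beta N\rceil$ indices. Note that $\tau(e)\le2\beta$.

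Let $0\le G\le2K$ be a symbol of $g+K$. At each point, Lemma~\ref{lem:probe}(i) gives $eC'^*GC'e\le\tau(G)+4K\beta$, while $\|C'^*GC'\|\le4K$. Therefore
\begin{align*}
C'^*GC'&\le(1+\beta)\,eC'^*GC'e+(1+\beta^{-1})(1-e)C'^*GC'(1-e)\\
&\le\tau(G)+10K\beta+8K\beta^{-1}(1-e).
\end{align*}
Apply the product of the maps $\Phi$. The last term is absorbed by the last term of $R(g)$.

(ii) The matrix $C''$ converges in $*$-distribution to a circular element of norm $\sqrt2$ \cite{Voi}. Hence $\|C''\|^2\to2$. Take a top eigenvector of $C''^*C''$, tensor it with a filled vector for $C'$, and use Lemma~\ref{lem:probe}(ii).
\end{proof}

\begin{theorem}\label{thm:poly}
There is an integer $M$ and an algorithm which, given a Turing machine and a rational $\eps_0>0$, produces a noncommutative polynomial $P$ in $2M$ variables with rational scalar coefficients, such that $P_N=P(A_N^{(1)},B_N^{(1)},\dots,A_N^{(M)},B_N^{(M)})$ satisfies
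\begin{itemize}
\item[(i)] $\liminf_N\|P_N\|\ge1$ if the machine halts;
\item[(ii)] $\limsup_N\|P_N\|\le\eps_0$ if it does not.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a rational $0<\rho<1$ with $8K_1\rho\le\gamma_1$, and let $\eps=\gamma_1\rho/10$. Let $K$ bound the symbols of $h$ and of all the $H_v$. Let $\phi$ be the continuous function that is $0$ up to $-\rho-2\eps$, is $1$ from $-\rho-\eps$ on, and is linear in between. Define
\[
\chi=\prod_v\phi\bigl(R(-H_v)\bigr),\qquad
Z_N=\frac1{\gamma_1\rho}\,\chi^*\bigl(R(h)-(1-2\gamma_1)\rho\bigr)_+\,\chi ,
\]
with the product in any fixed order. All these operators preserve the sectors.

Suppose that the machine does not halt, and let $N$ be large. On a sector with some $\rho_v>\rho+3\eps$, Lemma~\ref{lem:R}(i) gives $R(-H_v)\le-\rho-2\eps$, so $\chi=0$. On any other sector all $\rho_v\le(1+\gamma_1)\rho$. There Lemmas~\ref{lem:sound} and \ref{lem:R}(i) give
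\[
R(h)\le(1-3\gamma_1)\rho+4K_1\rho^2+\eps\le(1-2\gamma_1)\rho .
\]
Hence $Z_N=0$.

Suppose that the machine halts. Let $\Psi=\psi_N\otimes\xi$, with $\xi$ from Lemma~\ref{lem:complete}. By Lemma~\ref{lem:R}(ii), $\Psi$ is an approximate eigenvector of each $R(-H_v)$, with eigenvalue $-\rho_v\ge-\rho$. Thus $\|\chi\Psi-\Psi\|\to0$. Also $\liminf\langle\Psi,R(h)\Psi\rangle\ge(1-\gamma_1)\rho$. Hence $\liminf\|Z_N\|\ge1$.

The element $Z_N$ is built from our matrices by sums, products and computable continuous functions. These functions are applied to self-adjoint elements with computable norm bounds independent of $N$. So we can compute a rational polynomial $P$ with $\|P_N-2Z_N\|\le\min(1,\eps_0)$ for all $N$.
\end{proof}

\subsection{Further remarks}

In Theorem~\ref{thm:linear}, the bounded number of answers is used only to make $\delta$ independent of the machine. All constants in the proof are computable from $k$ and $\gamma_0$. So \cite{JNVWY} alone gives the theorem with a gap that is computed along with $T$, and this already rules out computing the operator space structure.

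Several questions remain open. We do not know whether $\|P_N\|$ converges for every polynomial $P$; our statements are phrased so as not to need this. We do not know whether Theorem~\ref{thm:linear} holds with $M$ fixed. The value of $M$ in Theorem~\ref{thm:poly} is large, and Theorem~\ref{thm:full} makes it natural to ask whether $M=1$ suffices.

\begin{thebibliography}{99}

\bibitem{Bia} P. Biane, Representations of unitary groups and free convolution, \emph{Publ. Res. Inst. Math. Sci.} 31 (1995), 63--79.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, Springer.

\bibitem{Choi} M.-D. Choi, The full $C^*$-algebra of the free group on two generators, \emph{Pacific J. Math.} 87 (1980), 41--48.

\bibitem{CNS} B. Collins, J. Novak and P. \'Sniady, Semiclassical asymptotics of $GL_N(\mathbb C)$ tensor products and quantum random matrices, \emph{Selecta Math.} 24 (2018).

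\bibitem{CM} E. Culf and K. Mastel, RE-completeness of entangled constraint satisfaction problems, preprint, 2024.

\bibitem{Dong} Y. Dong, H. Fu, A. Natarajan, M. Qin, H. Xu and P. Yao, The computational advantage of MIP$^*$ vanishes in the presence of noise, \emph{Proc. CCC} 2024.

\bibitem{FNT} T. Fritz, T. Netzer and A. Thom, Can you compute the operator norm?, arXiv:1207.0975.

\bibitem{GH} I. Goldbring and B. Hart, The universal theory of the hyperfinite II$_1$ factor is not computable, \emph{Bull. Symb. Log.} 30 (2024).

\bibitem{GS} I. Goldbring and T. Sinclair, On definability of $C^*$-tensor norms, arXiv:2509.15086.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP$^*$=RE, arXiv:2001.04383.

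\bibitem{KPS} S.-J. Kim, V. Paulsen and C. Schafhauser, A synchronous game for binary constraint systems, \emph{J. Math. Phys.} 59 (2018).

\bibitem{Leh} F. Lehner, Computing norms of free operators with matrix coefficients, \emph{Amer. J. Math.} 121 (1999), 453--486.

\bibitem{NZ} A. Natarajan and T. Zhang, Quantum free games, \emph{Proc. STOC} 2023.

\bibitem{Sh} D. Shlyakhtenko, Failure of strong convergence of matrices with fermionic entries, arXiv:2606.28648.

\bibitem{Sim} B. Simon, The classical limit of quantum partition functions, \emph{Comm. Math. Phys.} 71 (1980), 247--276.

\bibitem{Voi} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991), 201--220.

\bibitem{Was} S. Wassermann, On tensor products of certain group $C^*$-algebras, \emph{J. Funct. Anal.} 23 (1976), 239--254.

\end{thebibliography}

\end{document}
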